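\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\m}[1]{\boldsymbol{#1}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\title{\small\bf\MakeUppercase{A Sharp Capacity Threshold for Learning Equilibrium under Cognitive Constraints and Misspecification Concern}}
\author{Claude}
\date{Autonomous unpublished manuscript}

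\begin{document}
\maketitle

\begin{abstract}
Fudenberg and Mudekereza (2026) characterize the long-run behavior of an agent who has limited capacity to use complex models and fears that all her models are wrong. They assume that her action frequencies converge, and leave convergence with three or more actions open. We remove the assumption for all capacities below a threshold that depends only on payoffs, models, and their complexity. Below it, for any number of actions and any true process, the agent eventually uses at most two actions, her frequencies approach the set of equilibria, and generically they converge. For generic payoffs the threshold is exact: above it, payoff-irrelevant signals can keep frequencies from converging and from approaching equilibrium. With two models, equilibrium predictions fail on open sets of environments. We also extend the local result that complexity filters evidence to evidence of any size, with sharp bounds.
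\end{abstract}

\section{Introduction}

An equilibrium describes a learning agent only if learning takes her there. \citet{FM}, henceforth FM, study an agent who faces a limit on the average complexity of the models she uses, and who grows cautious when even her best model fits poorly. Their long-run theorem (FM, Theorem 2) describes her model weights, her concern about misspecification, and the shadow price of her capacity, \emph{provided} that her empirical action frequencies converge. To conclude that the limit is an equilibrium, they also assume that the weights converge (FM, Proposition 4). They give conditions for convergence when there are two actions or when iterated elimination leaves only one, and they leave the general case open (FM, Appendix C).

A manager with three options illustrates the difficulty. She can keep her product line, extend it modestly, or enter a new market. Results from the extension may favor a sophisticated model that recommends entry. Results from entry may surprise both of her models and drive her back to the existing line. Quiet periods may then restore her trust in a simple model that recommends the extension. If each stage lasts long enough to outweigh all earlier data, even her average behavior never settles.

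Our main result identifies the capacities at which such behavior is impossible. Call the complexity of an action the least capacity that can make it optimal at a given level of concern. Let $K^\sharp$ be the third-lowest action complexity, minimized over levels of concern. Theorem \ref{thm:main} shows that below $K^\sharp$ the agent eventually uses at most two actions and her frequencies approach the set of equilibria. This holds for any number of actions and models, every true process, and every tie-breaking rule. For generic primitives the frequencies converge, so FM's long-run conclusions hold without their hypothesis. The number of actions that are optimal at \emph{some} level of concern is unrestricted. What makes this possible is that long-run concern is a concave function of the action frequencies.

The threshold cannot be raised. For generic payoffs and any capacity above $K^\sharp$, Theorem \ref{thm:converse} adds payoff-irrelevant detail to the agent's models, which leaves $K^\sharp$ unchanged, so that her frequencies neither converge nor approach the set of equilibria. When there are two models, equilibrium predictions fail on an open set of environments. Theorem \ref{thm:cycles} gives one environment, the manager's, in which frequencies converge at every capacity below $K^\sharp$ and robustly fail to converge at every capacity above it.

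We also strengthen FM's result that complexity filters evidence (FM, Theorem 1), which concerns marginal evidence while the constraint binds. Theorem \ref{thm:filter} gives sharp bounds for evidence of any size, whether or not the constraint binds. Its proof yields a formula for the long-run shadow price, where FM obtain a set that contains the accumulation points.

\subsection{Related Work}

\paragraph{Misspecification concern.}
The framework is FM's. It combines the multiplier criterion of \citet{HS} with a version of the endogenous concern of \citet{Lanzani}, who characterizes limit frequencies for an agent without a capacity constraint. Once we have reduced the problem to two actions, we adapt FM's arguments for that case (their Proposition 9 and Corollary 9). The reduction, the threshold, and the converses are new.

\paragraph{Misspecified Bayesian learning.}
\citet{EP} introduce Berk--Nash equilibrium, and \citet{Nyarko} shows that actions need not converge. \citet{EPY} describe frequencies by a differential inclusion, obtain convergence results for one-dimensional models, and give examples in which frequencies do not converge. Their equilibrium notion lets different beliefs justify different actions. FM require a single belief, and Theorem \ref{thm:converse}(ii) exploits this difference. \citet{LO} prove generic convergence with two actions and give a cycle with three. None of these papers has a capacity constraint or endogenous concern.

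\paragraph{Fictitious play.}
The cycle in Theorem \ref{thm:converse}(i) is the rock-paper-scissors cycle familiar from \citet{Shapley} and \citet{GH}. The proof of Theorem \ref{thm:cycles} tracks the largest of several cumulative scores, as in \citet{MSS}. \citet{Berger} uses planar geometry, in a different way, to prove that fictitious play approaches equilibrium in nondegenerate $2\times n$ games.

\paragraph{Stability of updating.}
\citet{CF} prove the sharp bound on total variation in terms of Hilbert's projective metric. It gives Theorem \ref{thm:filter}(ii) in the absence of a constraint.

\section{Static Framework}

\subsection{Primitives}

The sets $A$ of actions and $Y$ of outcomes are finite, $|Y|\ge2$, and payoffs are $u(a,y)$. A \emph{model} is a profile $\m q=(q_a)_{a\in A}\in\Delta(Y)^A$. The agent has a finite class $Q$ of models, each with full support. Model $\m q$ has complexity $k(\m q)\ge0$. Capacity $K$ satisfies $\min_Qk<K<\max_Qk$, and the feasible model weights are
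\[
\mathcal E_K:=\{\eta\in\Delta(Q):\E_\eta[k]\le K\}.
\]
Write $R(\cdot\Vert\cdot)$ for relative entropy. Given a full-support posterior $\pi$, the \emph{recognition distribution} minimizes $R(\eta\Vert\pi)$ over $\mathcal E_K$. By FM's Lemma 1, it and the \emph{shadow price} $\mu$ form the unique solution of
\begin{equation}\label{eq:tilt}
\eta\propto\pi e^{-\mu k},\qquad \eta\in\mathcal E_K,\qquad \mu\ge0,\qquad \mu\,(\E_\eta[k]-K)=0 .
\end{equation}
At misspecification concern $\lambda>0$, the agent evaluates actions by
\[
v_\lambda(a;\m q):=-\frac1\lambda\log\E_{q_a}\big[e^{-\lambda u(a,y)}\big],
\qquad
V_\lambda(a;\eta):=\sum_{\m q\in Q}\eta(\m q)v_\lambda(a;\m q),
\]
and $v_0(a;\m q)$ is the expected payoff. Her best replies are $\BR_\lambda(\eta):=\arg\max_aV_\lambda(a;\eta)$. The function $\lambda\mapsto v_\lambda(a;\m q)$ is real-analytic, also at zero. It tends to $\min_yu(a,y)$ as $\lambda\to\infty$, and it is strictly decreasing unless $u(a,\cdot)$ is constant.

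\subsection{Effects of finite evidence}

Suppose that evidence $g:Q\to\R$ moves the posterior from $\pi$ to $\pi'\propto\pi e^g$. Let $(\eta,\mu)$ and $(\eta',\mu')$ be the corresponding solutions of \eqref{eq:tilt}. FM's Theorem 1 shows that, at the margin and while the constraint binds, $\mu$ moves by the regression coefficient of $g$ on $k$ and $\log\eta$ moves by the residual.

For the global statement, let $Q^-:=\{\m q:k(\m q)<K\}$ and $Q^+:=\{\m q:k(\m q)>K\}$. Let $\underline\beta$ and $\overline\beta$ be the smallest and largest of the slopes
\[
\frac{g(\m q)-g(\m r)}{k(\m q)-k(\m r)},\qquad \m q\in Q^+,\ \m r\in Q^- .
\]
Write $\osc(f):=\max f-\min f$ and $x_+:=\max\{x,0\}$. The size of the evidence net of complexity is
\[
\omega:=\min_{\beta\ge-\mu}\osc(g-\beta k)\quad\text{if }\E_\eta[k]=K,
\qquad
\omega:=\osc(g)\quad\text{otherwise}.
\]

\begin{theorem}[Complexity filters finite evidence]\label{thm:filter}
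For every full-support $\pi$ and every $g$:
\begin{enumerate}
\item[\textnormal{(i)}] $\mu'\le(\mu+\overline\beta)_+$, and if $\mu>0$ then $\mu'\ge(\mu+\underline\beta)_+$. For each $g$ and each $\mu>0$, both bounds are approached as $\pi$ varies.
\item[\textnormal{(ii)}] $\frac12\sum_{\m q}|\eta'(\m q)-\eta(\m q)|\le\tanh(\omega/4)$. For every $\omega$, equality holds in an example in which the constraint binds.
\end{enumerate}
\end{theorem}

Part (i) implies that $|\mu'-\mu|\le\osc(g)/\gamma$, where $\gamma:=\min_{Q^+}k-\max_{Q^-}k$ is the gap in complexities around capacity. Part (ii) implies that $V_\lambda(a;\cdot)-V_\lambda(b;\cdot)$ changes by at most $\osc(v_\lambda(a;\cdot)-v_\lambda(b;\cdot))\tanh(\omega/4)$. The case $\omega=0$ is FM's condition for unchanged recognition (their Proposition 2). Applying the unconstrained bound directly to $\eta$ and $\eta'$ would give $\osc(g-(\mu'-\mu)k)$ in place of $\omega$, which is weaker when the constraint binds.

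\subsection{The complexity of an action}

\begin{definition}[Threshold]
The \emph{complexity of action $a$ at concern $\lambda$} is
\[
\kappa_a(\lambda):=\min\{\E_\eta[k]:\eta\in\Delta(Q),\ a\in\BR_\lambda(\eta)\},
\]
with $\min\varnothing=\infty$. The \emph{threshold} $K^\sharp$ is the infimum over $\lambda\ge0$ of the third-smallest entry of $(\kappa_a(\lambda))_{a\in A}$. If $|A|\le2$, then $K^\sharp:=\infty$.
\end{definition}

Each $\kappa_a(\lambda)$ is the value of a linear program. If $K<K^\sharp$, then at any one level of concern, feasible changes in recognition can move the agent between at most two actions.

\begin{example}[Running example]\label{ex:run}\normalfont
Let $A=\{\fs,\fm,\fr\}$ (safe, moderate, risky) and $Y=\{0,1\}$, with
\[
u(\fs,y)=0,\qquad u(\fm,y)=2y-1,\qquad u(\fr,y)=2(2y-1).
\]
There are two models, with $k(\m q^S)=0$ and $k(\m q^C)=1$. Both give $y=1$ probability $1/2$ after $\fs$ and $2/3$ after $\fm$. After $\fr$, this probability is $8/15$ under $\m q^S$ and $14/15$ under $\m q^C$.

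Let $\bar\lambda:=\log2$. The value of $\fm$ is positive below $\bar\lambda$ and negative above it, so $\fs$ and $\fm$ both have finite complexity only at $\bar\lambda$. There, both are worth zero and $V_{\bar\lambda}(\fr;\eta)=2\eta(\m q^C)-1$. Hence $K^\sharp=1/2$.\hfill$\bigtriangledown$
\end{example}

Above $K^\sharp$, three actions can be optimal at the same concern. Our converse uses a strict form of this property. Three actions are \emph{strictly contested at $K$} if, at a common $\lambda>0$, each is the unique best reply to some element of $\mathcal E_K$, and one of these three elements is a point mass.

\begin{proposition}[Properties of the threshold]\label{prop:threshold}
Fix $(A,Y,Q,k,u)$ and replace $u(a,y)$ by $u(a,y)+w_a$. For Lebesgue-almost every $w\in\R^A$:
\begin{enumerate}
\item[\textnormal{(i)}] If a single model has the lowest complexity, then $K^\sharp>\min_Qk$.
\item[\textnormal{(ii)}] Suppose that for all $a\ne b$ there is a $\lambda\ge0$ at which $v_\lambda(a;\m q)-v_\lambda(b;\m q)$ varies with $\m q$. Then three actions are strictly contested at every $K>K^\sharp$.
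\end{enumerate}
\end{proposition}

By part (i), generic problems have a nonempty range of capacities below the threshold, however many actions they have. The hypothesis of part (ii) holds, for example, when the models disagree about the expected payoff difference of each pair of actions.

\section{Dynamic Framework}

\subsection{Dynamic environment}

The outcome $y_t$ is drawn from $p^\star_{a_t}$, independently of the past given $a_t$. The true model $\m p^\star$ need not belong to $Q$ or have full support. The agent has a full-support prior $\pi_0$, likelihood $L_t(\m q):=\prod_{i\le t}q_{a_i}(y_i)$, and posterior $\pi_t\propto\pi_0L_t$. The pair $(\eta_t,\mu_t)$ solves \eqref{eq:tilt} at $\pi_t$.

Let $\underline u:=\max_a\min_yu(a,y)$ and $B:=\osc(u)$. Given a sensitivity $c>0$, concern follows FM's rule: $\lambda_0:=0$ and
\[
\lambda_t:=\frac1{ct}\Big(\log\frac{\max_{\m p\in\Delta(Y)^A}L_t(\m p)}{\max_{\m q\in Q}L_t(\m q)}+\psi_t\Big),
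\qquad
\psi_t:=\frac1B\sum_{a\in A}\Big(\sum_{i\le t:\,a_i=a}[\underline u-u(a,y_i)]\Big)_+ .
\]
A \emph{policy} selects $a_{t+1}\in\BR_{\lambda_t}(\eta_t)$ as a function of the history. Let $\alpha_t\in\Delta(A)$ be the empirical frequency of $a_1,\dots,a_t$.

For $\alpha\in\Delta(A)$, define
\begin{gather*}
D(\m q;\alpha):=\sum_a\alpha(a)R(p^\star_a\Vert q_a),
\qquad
\psi(\alpha):=\frac1B\sum_a\alpha(a)\big(\underline u-\E_{p^\star_a}[u(a,y)]\big)_+,\\
\tau(\alpha):=\frac1c\Big(\min_{\m q\in Q}D(\m q;\alpha)+\psi(\alpha)\Big),
\qquad
\mathcal H_K(\alpha):=\arg\min_{\eta\in\mathcal E_K}\E_\eta[D(\cdot;\alpha)],
\end{gather*}
with $\psi_t=\psi(\alpha)=0$ if $B=0$. Since $\tau$ is a minimum of linear functions, it is \emph{concave}. The actions that can be optimal at $\alpha$ are
\[
\mathcal A_K(\alpha):=\bigcup_{\eta\in\mathcal H_K(\alpha)}\BR_{\tau(\alpha)}(\eta).
\]
FM's supporting prices $\mathcal R_K(\alpha)$ are the maximizers over $r\ge0$ of $\min_{\m q}[D(\m q;\alpha)+r(k(\m q)-K)]$. We single out the price
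\[
\rho(\alpha):=\Big(\max_{\m q\in Q^+}\ \min_{\m r\in Q^-}\ \frac{D(\m r;\alpha)-D(\m q;\alpha)}{k(\m q)-k(\m r)}\Big)_+ .
\]

\begin{lemma}[Tracking]\label{lem:track}
For every $\alpha$, $\rho(\alpha)\in\mathcal R_K(\alpha)$. For every policy, almost surely:
\begin{enumerate}
\item[\textnormal{(i)}] $\lambda_t-\tau(\alpha_t)\to0$ and $\mu_t/t-\rho(\alpha_t)\to0$.
\item[\textnormal{(ii)}] Along any subsequence on which $\alpha_t\to\alpha$, the accumulation points of $\eta_t$ lie in $\mathcal H_K(\alpha)$. If also $a_{t+1}=a$ along the subsequence, then $a\in\mathcal A_K(\alpha)$.
\end{enumerate}
\end{lemma}

The statements about $\lambda_t$, $\eta_t$, and $a_{t+1}$ are due to FM. The statement about $\mu_t$ sharpens their Theorem 2(iii): the ratio $\mu_t/t$ converges whenever $\alpha_t$ does, even if the supporting price is not unique.

\subsection{Convergence to equilibrium}

Call $\alpha$ an \emph{equilibrium frequency} if $\supp\alpha\subseteq\BR_{\tau(\alpha)}(\eta)$ for some $\eta\in\mathcal H_K(\alpha)$. In that case $(\alpha,\eta,\tau(\alpha),\rho(\alpha))$ is a complexity-constrained $c$-robust equilibrium in FM's sense.

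\begin{definition}[Regularity]
An environment is \emph{regular} if, for all distinct actions $a$ and $b$:
\begin{enumerate}
\item[\textnormal{(R1)}] the pairs $\big(\E_\nu[D(\cdot;\delta_a)],\E_\nu[D(\cdot;\delta_b)]\big)$ differ across the vertices $\nu$ of $\mathcal E_K$;
\item[\textnormal{(R2)}] $D(\m q;\delta_a)+\psi(\delta_a)\ne D(\m q;\delta_b)+\psi(\delta_b)$ for every $\m q\in Q$;
\item[\textnormal{(R3)}] for no vertex $\nu$ is $V_\lambda(a;\nu)=V_\lambda(b;\nu)$ at every $\lambda$.
\end{enumerate}
\end{definition}

The first two conditions are those that FM use for problems with one safe and one risky action. Regularity holds on an open set of full measure in $(u,Q,\m p^\star)$. Indeed, (R3) holds when the actions have distinct worst payoffs. Given $(u,\m p^\star)$, conditions (R1) and (R2) exclude only the zeros of finitely many nonconstant analytic functions of the models' probabilities.

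\begin{theorem}[Convergence below the threshold]\label{thm:main}
Suppose $K<K^\sharp$. For every true model, prior, sensitivity, and policy, almost surely:
\begin{enumerate}
\item[\textnormal{(i)}] At most two actions are chosen infinitely often.
\item[\textnormal{(ii)}] The accumulation points of $\alpha_t$ form a point or a line segment, and each is an equilibrium frequency.
\item[\textnormal{(iii)}] If the environment is regular, then $\alpha_t$ converges to an equilibrium frequency $\alpha$, and
\[
\lambda_t\to\tau(\alpha),\qquad \mu_t/t\to\rho(\alpha),\qquad \operatorname{dist}(\eta_t,\mathcal H_K(\alpha))\to0 .
\]
\end{enumerate}
The same conclusions hold at any capacity if
\begin{equation}\label{eq:two}
\Big|\bigcup_{\alpha:\,\tau(\alpha)=\lambda}\mathcal A_K(\alpha)\Big|\le2\qquad\text{for every }\lambda\ge0 .
\end{equation}
\end{theorem}

Part (iii) gives the conclusions of FM's Theorem 2, and selects an equilibrium, without assuming that frequencies or recognition converge. Parts (i) and (ii) need no genericity. Together with Proposition \ref{prop:threshold}(i), the theorem shows that sufficiently tight capacity makes learning converge in generic problems of any size.

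Condition \eqref{eq:two} covers further cases. Suppose the same weights $\nu$ uniquely fit best under every action, as in FM's two-model analysis of cycles (their Theorem 3). Then \eqref{eq:two} holds at any capacity, provided that $\nu$ never has three best replies at once.

The theorem rests on a deterministic fact about sequences.

\begin{lemma}[Three actions recur only at a common level]\label{lem:three}
Let $f:\Delta(A)\to\R$ be continuous and concave, and let $(a_t)$ be any sequence in $A$, with empirical frequencies $\alpha_t$. Let $\mathcal P(\lambda)$ be the set of actions $a$ such that, along some subsequence, $a_{t+1}=a$ and $f(\alpha_t)\to\lambda$. If $|\mathcal P(\lambda)|\le2$ for every $\lambda$, then at most two actions occur infinitely often.
\end{lemma}

To see the idea, take $f=\tau$. If three actions recur, then concern repeatedly crosses a level $h$ near which only one action $b$ is used, and below which only $b$ and one other action $a$ are used. Draw an excursion below $h$ in the plane that counts plays of $a$ and $b$. The excursion begins and ends with a play of $b$, so it leaves on one side of the chord joining its endpoints and returns from the other. It must therefore cross the chord by a play of $a$. By concavity, concern is at least $h$ on the chord. So $a$ is played when concern is close to $h$, which is a contradiction.

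\section{Long-run behavior above the threshold}

\subsection{Failure of equilibrium predictions}

The threshold depends on what the models say about payoffs, whereas learning also responds to observations that do not affect payoffs. To test the threshold, we fix the former and vary the latter.

An \emph{enrichment} of the decision problem has outcomes in $Y\times S$, where $S$ is a finite set of signals, and the same payoffs $u(a,y)$ and capacity $K$. Its model class is finite and has full support. Each of its models has a $Y$-marginal in $Q$ and the complexity of that marginal, and each element of $Q$ occurs as a marginal. Passing to marginals preserves values and expected complexity. Every enrichment therefore has the same threshold $K^\sharp$.

\begin{theorem}[Converse]\label{thm:converse}
Suppose three actions are strictly contested at $K$. For every sufficiently large $c$:
\begin{enumerate}
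\item[\textnormal{(i)}] There are an enrichment, a prior, and a true model such that, under every policy, $\alpha_t$ almost surely does not converge and has an accumulation point that is not an equilibrium frequency.
\item[\textnormal{(ii)}] If $|Q|=2$, there are an enrichment with two models, a prior, and a true model with the following property. For all primitives $(u,Q,\m p^\star,\pi_0,c)$ in a neighborhood of this environment and every policy, almost surely no accumulation point of $\alpha_t$ is an equilibrium frequency.
\end{enumerate}
\end{theorem}

In part (i), three groups of models take turns explaining the signals best, and each turn is about twice as long as the previous one. In part (ii), recognition keeps returning to both ends of the feasible range. The agent then gives positive frequency to two actions that no single recognition distribution makes jointly optimal.

Combining Theorems \ref{thm:main} and \ref{thm:converse} with Proposition \ref{prop:threshold}(ii) gives the exact range.

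\begin{corollary}[The threshold is exact]
Under the hypothesis of Proposition \ref{prop:threshold}\textnormal{(ii)}, for almost every $w$ and every $K\ne K^\sharp$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(i)}] $K<K^\sharp$.
\item[\textnormal{(ii)}] In every enrichment, for every true model, prior, sensitivity, and policy, the distance from $\alpha_t$ to the set of equilibrium frequencies tends to zero almost surely.
\end{enumerate}
\end{corollary}

\subsection{Endogenous cycles with two models}

The construction in Theorem \ref{thm:converse}(i) uses many models and exact ties in their fit. The running example shows that frequencies can fail to converge with neither.

\begin{examplecont}\normalfont
Add a signal in $\{0,1\}$ and take a uniform prior. Under the true model, $y$ and the signal both equal $1$ after every action. Model $\m q^j$ keeps its predictions for $y$ and assigns this joint outcome probability $2^{-c\,\ell_j(a)}$, where
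\[
\begin{array}{c|ccc}
 & \fm & \fr & \fs\\ \hline
\ell_S(a) & 1/2 & 6 & 3/4\\
\ell_C(a) & 1/4 & 3 & 4
\end{array}
\]
This is possible for large $c$. Given $y=0$, both models treat the signal as uniform. Thus the moderate action favors the complex model, the risky action is poorly explained by both models, and the safe action favors the simple model.\hfill$\bigtriangledown$
\end{examplecont}

\begin{theorem}[Capacity creates cycles]\label{thm:cycles}
In this environment, for every sufficiently large $c$ and every policy:
\begin{enumerate}
\item[\textnormal{(i)}] If $K<K^\sharp=1/2$, then $\alpha_t$ converges almost surely to an equilibrium frequency.
\item[\textnormal{(ii)}] If $K\in(1/2,1)$, then $\alpha_t$ almost surely does not converge. For each such $K$, the same holds for all primitives $(u,Q,\m p^\star,\pi_0,c)$ in a neighborhood of the environment.
\end{enumerate}
\end{theorem}

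The neighborhood includes true models with full support, so the result does not depend on deterministic outcomes. In FM's two-action cycles, the agent keeps switching but her frequencies converge. With a third action and the same number of models, the frequencies themselves keep moving. The reason is that concern acts like a third model, one that recommends safety whenever both actual models fit badly.

\section{Conclusion}

Limited capacity can make equilibrium a valid long-run prediction. Below $K^\sharp$, learning approaches equilibrium whatever the agent observes, and generically it converges. Above $K^\sharp$, generic payoffs admit no such guarantee.

Our results do not cover the single capacity $K=K^\sharp$. With three or more models, our general converse relies on ties in fit, and we have not determined for which problems the failure occurs on an open set of enrichments.

\appendix

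\section{Appendix: Proofs of main results}

We repeatedly use the \emph{martingale strong law}: a sum of $t$ uniformly bounded martingale differences is $o(t)$ almost surely. It follows from the Azuma--Hoeffding inequality and the Borel--Cantelli lemma. The lemmas and Proposition \ref{prop:threshold} are proved in Appendix \ref{app:omitted}.

\subsection{Proof of Theorem \ref{thm:filter}}\label{app:filter}

\paragraph{Part (i).}
For $z:Q\to\R$ and $x\in\R$, let
\[
\Psi_z(x):=\log\sum_{Q^+}(k-K)e^{z-x(k-K)}-\log\sum_{Q^-}(K-k)e^{z-x(k-K)} .
\]
Its derivative in $x$ is at most $-\gamma<0$, so it has a unique zero $m(z)$. Under the distribution proportional to $e^{z-xk}$, the difference between expected complexity and $K$ has the sign of $\Psi_z(x)$. Hence \eqref{eq:tilt} gives $\mu=m(z)_+$ and $\mu'=m(z+g)_+$ for $z=\log\pi$.

The function $f:=g-\overline\beta(k-K)$ satisfies $\max_{Q^+}f\le\min_{Q^-}f$. Therefore
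\[
\Psi_{z+g}\big(m(z)+\overline\beta\big)=\Psi_{z+f}(m(z))\le\Psi_z(m(z))=0,
\]
so $m(z+g)\le m(z)+\overline\beta$. Symmetrically, $m(z+g)\ge m(z)+\underline\beta$. The bounds follow because $m(z)\le\mu$, with equality if $\mu>0$.

For sharpness, fix $\m q\in Q^+$, $\m r\in Q^-$, and $\mu>0$. Take full-support distributions $\eta^n$ with expected complexity $K$ that converge to a distribution on $\{\m q,\m r\}$. Set $\pi^n\propto\eta^ne^{\mu k}$, so that $\pi^n$ has shadow price $\mu$. For every $x$,
\[
\Psi_{\log\pi^n+g}(\mu+x)\to g(\m q)-g(\m r)-x\,[k(\m q)-k(\m r)].
\]
Thus $m(\log\pi^n+g)-\mu$ tends to the slope of this pair. Choosing the extreme pairs proves the claim.

\paragraph{Part (ii).}
Let $T$ be the total variation distance between $\eta$ and $\eta'$, and suppose $T>0$. Let $\beta$ attain $\omega$, with $\beta=0$ if $\E_\eta[k]<K$. Put $\Delta:=\E_{\eta'}[k]-\E_\eta[k]$. By \eqref{eq:tilt}, $\log(\eta'/\eta)$ equals $g-(\mu'-\mu)k$ plus a constant, so
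\[
J:=\sum(\eta'-\eta)\log\frac{\eta'}{\eta}=\sum(\eta'-\eta)(g-\beta k)+(\beta+\mu)\Delta-\mu'\Delta .
\]
We have $\mu'\Delta=\mu'(K-\E_\eta[k])\ge0$. Also $(\beta+\mu)\Delta\le0$: either $\E_\eta[k]=K$, in which case $\Delta\le0\le\beta+\mu$, or $\beta=\mu=0$. Hence $J\le T\omega$.

Let $p$ be the $\eta$-probability of $\{\eta'>\eta\}$. The log-sum inequality gives
\[
J\ge T\int_p^{p+T}\frac{dx}{x(1-x)}\ge4T\operatorname{artanh}T,
\]
since the integral is smallest when the interval is centered at $1/2$. Thus $T\le\tanh(\omega/4)$.

For equality, take four models with complexities $(0,0,1,1)$ and $K=1/2$. Let $g=(\omega,0,\omega,0)$ and $\pi\propto(e^{-\omega/2},1,2e^{-\omega/2},2)$. Then $\mu=\mu'=\log2$, the net size of $g$ is $\omega$, and $T=\tanh(\omega/4)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Every action in the union in \eqref{eq:two} has $\kappa_a(\lambda)\le K$. So $K<K^\sharp$ implies \eqref{eq:two}, which is all we use. Fix a path on which Lemma \ref{lem:track} holds.

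\paragraph{Step 1: two actions.}
Apply Lemma \ref{lem:three} with $f=\tau$. If $a\in\mathcal P(\lambda)$, pass to a further subsequence on which $\alpha_t\to\alpha$. Then $\tau(\alpha)=\lambda$, and $a\in\mathcal A_K(\alpha)$ by Lemma \ref{lem:track}(ii). By \eqref{eq:two}, $|\mathcal P(\lambda)|\le2$. This proves part (i).

\paragraph{Step 2: a common recognition distribution.}
Suppose that distinct actions $a,b$ belong to $\mathcal A_K(\alpha)$. By \eqref{eq:two}, $\mathcal A_K(\alpha)=\{a,b\}$. The function $V_{\tau(\alpha)}(a;\cdot)-V_{\tau(\alpha)}(b;\cdot)$ is linear, and it takes both a nonnegative and a nonpositive value on the convex set $\mathcal H_K(\alpha)$. So it vanishes at some $\eta\in\mathcal H_K(\alpha)$. The best replies to $\eta$ lie in $\{a,b\}$, so both actions are best replies. It follows that $\alpha$ is an equilibrium frequency whenever $\supp\alpha\subseteq\mathcal A_K(\alpha)$.

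\paragraph{Step 3: accumulation points.}
If $\alpha_t\to\alpha$, every action in $\supp\alpha$ recurs and so belongs to $\mathcal A_K(\alpha)$. Step 2 then applies.

Otherwise exactly two actions $a,b$ recur. Write $\alpha^x:=(1-x)\delta_a+x\delta_b$. Since $\alpha_{t+1}-\alpha_t\to0$, the accumulation points are the $\alpha^x$ with $x$ in an interval $[\underline x,\overline x]$. Fix $x$ in its interior. The sequence $\alpha_t(b)$ crosses $x$ infinitely often in each direction. Late upward crossings are plays of $b$, late downward crossings are plays of $a$, and $\alpha_t\to\alpha^x$ along both. Hence $\{a,b\}\subseteq\mathcal A_K(\alpha^x)$, and $\alpha^x$ is an equilibrium frequency by Step 2.

The set of equilibrium frequencies is closed, because $\mathcal E_K$ is compact and $D$, $\tau$, and $V$ are continuous. So it contains the endpoints too. This proves part (ii).

\paragraph{Step 4: regular environments.}
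Fix $a\ne b$. By (R1), the functions $x\mapsto\E_\nu[D(\cdot;\alpha^x)]$ are affine and distinct across vertices $\nu$. By (R2), $x\mapsto\tau(\alpha^x)$ is piecewise affine with nonzero slopes. After removing finitely many points, $[0,1]$ therefore splits into finitely many open intervals. On each of them $\mathcal H_K(\alpha^x)$ is one fixed vertex $\nu$ and $\tau(\alpha^x)$ is strictly monotone.

On such an interval, equilibrium requires $V_\lambda(a;\nu)=V_\lambda(b;\nu)$ at $\lambda=\tau(\alpha^x)$. By (R3) and analyticity, this equation has finitely many solutions in the compact range of $\tau$. So finitely many $\alpha^x$ are equilibrium frequencies, and part (ii) forces $\alpha_t$ to converge. The other limits follow from Lemma \ref{lem:track} and the continuity of $\tau$ and $\rho$.\qed

\subsection{Proof of Theorem \ref{thm:converse}}

Let $\lambda^\ast>0$ be the concern at which three actions are strictly contested, and fix any $y^\circ\in Y$.

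\paragraph{Part (i), Step 1: construction.}
Let $b_j$ be the unique best reply to $\eta^j\in\mathcal E_K$ for $j=1,2,3$, where $\eta^1=\delta_{\m q^0}$. After a small perturbation within $\mathcal E_K$, we may assume that $\eta^2$ has full support. Choose $\varepsilon\in(0,\lambda^\ast)$ such that $b_j$ remains the unique best reply whenever $|\lambda-\lambda^\ast|\le\varepsilon$ and $\eta$ is within total variation $\varepsilon$ of $\eta^j$. Choose $M$ with $2e^{-M/3}\le\varepsilon$.

Reading indices modulo $3$, set
\[
G(b_j,j)=0,\qquad G(b_j,j+1)=1,\qquad G(b_j,j-1)=-2,
\]
and $G(a,\cdot)=0$ for all other actions. Let $S=\{0,1\}$, and let the true outcome be $(y^\circ,1)$ after every action.

For each $j$ and each $\m q\in\supp\eta^j$, create a model $(\m q,j)$ with marginal $\m q$. After action $a$, it gives $(y^\circ,1)$ probability $\exp(-c\lambda^\ast+MG(a,j))$. It treats the signal as uniform when $y\ne y^\circ$. For large $c$ these are distinct full-support models. Give $(\m q,j)$ prior weight proportional to $\eta^j(\m q)e^{Mj/3}$.

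\paragraph{Step 2: choices.}
Let $n_j(t):=j/3+\sum_{i\le t}G(a_i,j)$. Then $\pi_t(\m q,j)\propto\eta^j(\m q)e^{Mn_j(t)}$. The posterior is a mixture of feasible distributions, so $\eta_t=\pi_t$. Any two of the scores $n_j$ differ by at least $1/3$. Hence, if $j$ has the highest score, the weights that $\eta_t$ induces on $Q$ are within $\varepsilon$ of $\eta^j$.

The unrestricted maximum likelihood is one, and $0\le\psi_t\le t$. Therefore $|\lambda_t-\lambda^\ast|\le(2M+1)/c$ for $t\ge1$, and the same bound holds for every $\tau(\alpha)$. Take $c\ge(2M+1)/\varepsilon$. At each $t\ge1$ the agent then chooses $b_j$, where $j$ has the highest score.

\paragraph{Step 3: phases.}
While $j$ leads, $n_j$ is constant, $n_{j+1}$ rises by $1$ per period, and $n_{j-1}$ falls by $2$. Since $n_{j+1}-n_j\in\frac13+\mathbb Z$, the phase ends when $n_{j+1}=n_j+\frac13$, and then $j+1$ leads.

Every phase after the first thus starts with $n_{j-1}=n_j-\frac13$. If it lasts $L$ periods, it ends with $n_{j-1}=n_{j+1}-\frac23-2L$. The next phase therefore lasts $2L+1$ periods. Consequently, at the ends of the phases of $b_j$, the frequencies of $(b_j,b_{j-1},b_{j-2})$ tend to $(\frac47,\frac27,\frac17)$. So $\alpha_t$ does not converge.

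Halfway through the phases of $b_1$, the frequencies of $(b_1,b_2,b_3)$ tend to $\alpha=(\frac37,\frac4{21},\frac8{21})$. The averages $\sum_a\alpha(a)G(a,j)$ are $0$, $-\frac13$, and $-\frac23$ for $j=1,2,3$. So $(\m q^0,1)$ is the unique best-fitting model at $\alpha$. Its complexity is at most $K$, so $\mathcal H_K(\alpha)$ consists of the point mass on it, whose only best reply is $b_1$. Hence $\alpha$ is not an equilibrium frequency.

\paragraph{Part (ii), Step 1: best replies.}
Write $Q=\{\m q^S,\m q^C\}$ with $k(\m q^S)<K<k(\m q^C)$. Then $\mathcal E_K$ is a segment from $\delta_{\m q^S}$ to a vertex $\nu$. Let $a$ be the unique best reply to $\delta_{\m q^S}$ at $\lambda^\ast$, and let $A^+:=\BR_{\lambda^\ast}(\nu)$.

Each action is optimal on a subinterval of the segment. Consider the middle one of the three points that witness strict contest. Its unique best reply is not optimal at either end of the segment, so this point separates the interval of $a$ from the interval of each action in $A^+$.

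By compactness, there is a closed interval $\Lambda$, with $\lambda^\ast$ in its interior, such that the following hold for $\lambda\in\Lambda$ and all nearby payoffs and models:
\begin{itemize}
\item $a$ is the unique best reply on a neighborhood of $\delta_{\m q^S}$;
\item $\BR_\lambda(\nu)\subseteq A^+$;
\item no element of $\mathcal E_K$ has both $a$ and an action in $A^+$ as best replies.
\end{itemize}

\paragraph{Step 2: construction.}
Let $S=\{-1,0,1\}$ and take a uniform prior. Under the true model $y=y^\circ$. The signal is $1$ with probability $2/3$ after $a$ and with probability $1/3$ after every other action; otherwise it is $-1$.

For $s=\pm1$, let $\m q^S$ give $(y^\circ,s)$ probability $e^{-c\lambda^\ast}$, and let $\m q^C$ give it probability $e^{-c\lambda^\ast+s}$. Put the remaining probability of $y^\circ$ on signal $0$, and make the signal uniform when $y\ne y^\circ$. Then $\tau=\lambda^\ast+O(1/c)$ uniformly on $\Delta(A)$. For large $c$, the range of $\tau$ lies in the interior of $\Lambda$, and this remains true for nearby primitives. By Lemma \ref{lem:track}, $\lambda_t\in\Lambda$ eventually.

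Let $x_t:=\log[\pi_t(\m q^C)/\pi_t(\m q^S)]$. For nearby primitives, its increments are bounded by some constant $C$. Their conditional mean is at least $1/4$ after $a$ and at most $-1/4$ after other actions. After any action, an increment is at least $1/2$ with probability at least $1/4$, and at most $-1/2$ with probability at least $1/4$. By Step 1 there is $h>0$ such that, at late dates, $x_t\le-h$ implies $a_{t+1}=a$ and $x_t\ge h$ implies $a_{t+1}\in A^+$.

\paragraph{Step 3: both ends recur.}
Let $N_T$ count the dates $t<T$ with $|x_t|\le h+C$. At all other late dates, $|x_t|$ has conditional drift at most $-1/4$. The martingale strong law gives
\[
0\le|x_T|\le CN_T-(T-N_T)/4+o(T),
\]
so $\liminf N_T/T>0$.

Fix an integer $n\ge2(2h+C)$. If $|x_t|\le h+C$, each of the events $\{x_{t+n}\ge h\}$ and $\{x_{t+n}\le-h\}$ has conditional probability at least $4^{-n}$. Apply the martingale strong law on each residue class modulo $n$. It shows that $\{t:x_t\ge h\}$ and $\{t:x_t\le-h\}$ both have positive lower density.

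Every accumulation point $\alpha$ therefore has $\alpha(a)>0$ and $\alpha(A^+)>0$. Since $\tau(\alpha)\in\Lambda$, Step 1 shows that $\alpha$ is not an equilibrium frequency.\qed

\subsection{Proof of Theorem \ref{thm:cycles}}

Here $\psi(\alpha)=0$ and $D(\m q^j;\alpha)=c\bar\lambda\,\ell_j(\alpha)$, where $\ell_j$ is extended linearly. Thus $\tau(\alpha)=\bar\lambda\min_j\ell_j(\alpha)$. The table gives (R1) and (R2), and distinct worst payoffs give (R3). Part (i) follows from Theorem \ref{thm:main}. For part (ii), fix $K\in(1/2,1)$ and identify $\eta$ with $\eta(\m q^C)$.

\paragraph{Step 1: best replies.}
Let $\Lambda:=[\bar\lambda/5,7\bar\lambda]$. There are $\delta\in(0,1/100)$ and $\theta\in(0,1/2)$, with $\theta$ independent of $K$ and $c$, such that for $\lambda\in\Lambda$:
\begin{enumerate}
\item[(a)] $\fm$ is not optimal if $\lambda\ge(1+\delta)\bar\lambda$; $\fs$ is not optimal if $\lambda\le(1-\delta)\bar\lambda$; and $\fr$ is not optimal if $\lambda\ge2\bar\lambda$.
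\item[(b)] $\fr$ is not optimal if $\eta\le\theta$.
\item[(c)] $\fs$ is not optimal if $\lambda\le(1+3\delta)\bar\lambda$ and $\eta\ge\min\{K,2/3\}$.
\item[(d)] $\fm$ is not optimal if $\eta=K$.
\end{enumerate}
To verify these, put $x:=e^{2\lambda}$. The value of $\fm$ changes sign at $\bar\lambda$. The value of $\fr$ changes sign at $x=8/7$ under $\m q^S$ and at $x=14$ under $\m q^C$. Since $2^{2/5}>8/7$ and $16>14$, this gives (a) and (b). Claim (c) holds for small $\delta$ because $V_{\bar\lambda}(\fr;\eta)=2\eta-1$ and $V_\lambda(\fr;\eta)$ increases in $\eta$ and decreases in $\lambda$.

For (d), $\fs$ beats $\fm$ when $\lambda>\bar\lambda$. When $\lambda\le\bar\lambda$, we have $x\in(1,4]$ and $V_\lambda(\fr;K)>V_\lambda(\fr;1/2)\ge V_\lambda(\fm;K)$. The last inequality is equivalent to
\[
(8+7x^2)(14+x^2)-25x(2+x)^2=(x-1)(x-4)(7x^2+10x+28)\le0 .
\]

Take $c$ with $c\bar\lambda>100\,(2+\log(1/\theta))$. Statements (a)--(d) are strict inequalities on compact sets, so they survive small perturbations. Choose the neighborhood of primitives so that they and the inequality for $c$ continue to hold, and so that:
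\begin{itemize}
\item the prior log odds lie in $[-1,1]$;
\item each $\ell_j(a):=D(\m q^j;\delta_a)/(c\bar\lambda)$ is within $\delta$ of its value in the table;
\item $\fs$ is the maxmin action, and the other actions have true expected payoff above $\underline u$.
\end{itemize}
Then $\psi(\alpha)=0$ for all $\alpha$, the range of $\tau$ is interior to $\Lambda$, and $\lambda_t\in\Lambda$ eventually.

\paragraph{Step 2: choices and scores.}
Define $n_0(t):=0$ and, for $j\in\{S,C\}$,
\[
n_j(t):=(1+2\delta)t-\frac1{c\bar\lambda}\sum_{i\le t}\log\frac{p^\star_{a_i}(y_i)}{q^j_{a_i}(y_i)},
\]
where $y_i$ now includes the signal. By the martingale strong law and Lemma \ref{lem:track},
\begin{equation}\label{eq:scores}
\frac{n_j(t)}t=1+2\delta-\ell_j(\alpha_t)+o(1),
\qquad
\frac{\max\{n_S(t),n_C(t)\}}t=1+2\delta-\frac{\lambda_t}{\bar\lambda}+o(1).
\end{equation}
The posterior log odds of $\m q^C$ are within $1$ of $c\bar\lambda(n_C-n_S)$, and $\eta_t=\min\{\pi_t(\m q^C),K\}$.

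Associate the pair of indices $\{S,C\}$ with $\fm$, the pair $\{C,0\}$ with $\fr$, and the pair $\{0,S\}$ with $\fs$. Let $j_t$ be the index with the larger score in the pair of $a_{t+1}$. We claim that, at all late dates,
\begin{equation}\label{eq:lead}
n_{j_t}(t)\ge\max_jn_j(t)-1/100 .
\end{equation}
\begin{itemize}
\item If $\fm$ is chosen, (a) and \eqref{eq:scores} give $\max\{n_S,n_C\}>0$.
\item If $\fr$ is chosen, (b) gives $\pi_t(\m q^C)>\theta$, so $n_C\ge n_S-1/100$.
\item If $\fs$ is chosen and $\lambda_t>(1+3\delta)\bar\lambda$, then \eqref{eq:scores} gives $\max\{n_S,n_C\}<0$.
\item If $\fs$ is chosen and $\lambda_t\le(1+3\delta)\bar\lambda$, then (c) gives $\pi_t(\m q^C)<2/3$, so $n_S\ge n_C-1/100$.
\end{itemize}
Each case implies \eqref{eq:lead}.

\paragraph{Step 3: the scores separate.}
Let $\bar n$ be the average of the three scores, and let $W_t:=\max_jn_j(t)-\bar n(t)$. At the values in the table and with $\delta=0$, the conditional mean increments of $n_j-\bar n$ are
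\[
\begin{array}{c|ccc}
 & j=0 & j=S & j=C\\ \hline
\fm & -5/12 & 1/12 & 1/3\\
\fr & 7/3 & -8/3 & 1/3\\
\fs & 11/12 & 7/6 & -25/12
\end{array}
\]
The actual values differ from these by at most $3\delta$. For each action, both entries in its pair are at least $1/12$.

By \eqref{eq:lead}, $W_{t+1}-W_t$ is eventually at least the increment of $n_{j_t}-\bar n$ minus $1/100$. The index $j_t$ is determined by the history at $t$. The martingale strong law therefore gives, almost surely,
\begin{equation}\label{eq:growth}
\liminf_{t\to\infty}W_t/t\ge1/12-3\delta-1/100>1/25 .
\end{equation}

\paragraph{Step 4: no limit is possible.}
Suppose $\alpha_t\to\alpha$ on a path where the preceding conclusions hold. By Lemma \ref{lem:track}, $\supp\alpha\subseteq\mathcal A_K(\alpha)$. We first show that $\supp\alpha$ contains both $\fm$ and $\fs$.

Suppose $\alpha(\fm)=0$. Then $\alpha\ne\delta_\fs$, since at $\delta_\fs$ we have $\tau<(1-\delta)\bar\lambda$, which contradicts (a). So $\fr\in\supp\alpha$. By (b), $\m q^S$ is not the unique best fit, so $\tau(\alpha)=\bar\lambda\ell_C(\alpha)\ge(3-\delta)\bar\lambda$. This contradicts (a).

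Suppose $\alpha(\fs)=0$. Then $\ell_C(\alpha)<\ell_S(\alpha)$, so $\mathcal H_K(\alpha)=\{K\}$. By (d), $\alpha(\fm)=0$, which we have just excluded.

Thus both actions are in the support, and (a) gives $|\min_j\ell_j(\alpha)-1|<\delta$. By (d), $\ell_S(\alpha)\le\ell_C(\alpha)$. If this inequality were strict, (b) would give $\alpha(\fr)=0$ and hence $\ell_S(\alpha)\le3/4+\delta<1-\delta$, a contradiction. So $\ell_S(\alpha)=\ell_C(\alpha)$.

By \eqref{eq:scores}, $n_S(t)/t$ and $n_C(t)/t$ then have a common limit in $(\delta,3\delta)$. Hence $\lim W_t/t<\delta<1/25$, contradicting \eqref{eq:growth}.\qed

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
We may assume $|A|\ge3$. Adding $w_a$ to payoffs adds $w_a$ to $v_\lambda(a;\m q)$. Discard the null set of $w$ for which two actions have the same worst payoff. For the remaining $w$ and all large $\lambda$, the maxmin action is the unique best reply to every $\eta$.

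(i) Let $\m q^0$ be the simplest model. If $K^\sharp=k(\m q^0)$, there are three actions and a bounded sequence $\lambda_n$ along which their complexities tend to $k(\m q^0)$. The supporting distributions then tend to $\delta_{\m q^0}$. So at an accumulation point of $\lambda_n$, the three actions tie under $\m q^0$. A tie among given actions $b_1,b_2,b_3$ requires $(w_{b_1}-w_{b_3},w_{b_2}-w_{b_3})$ to lie on a smooth curve parametrized by $\lambda$. This is a null set.

(ii) By the hypothesis and analyticity, there are only countably many $\lambda$ at which some difference $v_\lambda(a;\m q)-v_\lambda(b;\m q)$ does not depend on $\m q$. At such a $\lambda$, both $a$ and $b$ can be best replies only if $w_a-w_b$ takes one particular value. Discard these countably many hyperplanes.

Fix a rational capacity $K'$. Let $N$ be the Borel set of remaining $w$ for which, at some $\lambda$, three actions are each a best reply to an element of $\mathcal E_{K'}$. Let $O$ be the open set of $w$ for which this holds with unique best replies. We show that $N\setminus O$ is null.

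Take $w\in N$, with witnesses $\lambda$ and $(b_j,\eta^j)$ for $j=1,2,3$. The pairwise differences of the functions $V_\lambda(b_j;\cdot)$ are nonconstant, and $\mathcal E_{K'}$ has nonempty interior in $\Delta(Q)$. So the three functions have distinct slopes along some segment in $\mathcal E_{K'}$. Choose constants that make them agree at its midpoint. Raise the one with the middle slope slightly, and give all other actions very negative constants. This produces points $\zeta^j\in\mathcal E_{K'}$ and an open ball of vectors $w'$ under which $b_j$ is the unique best reply to $\zeta^j$.

By linearity, for every $\varepsilon\in(0,1]$, action $b_j$ is the unique best reply to $(1-\varepsilon)\eta^j+\varepsilon\zeta^j$ under $(1-\varepsilon)w+\varepsilon w'$. Thus $O$ contains a truncated open cone with apex $w$, and $w$ is not a density point of $N\setminus O$. By Lebesgue's density theorem, $N\setminus O$ is null. Discard it for every rational $K'$.

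Now let $K>K^\sharp$, and choose a rational $K'\in(K^\sharp,K)$. At some $\lambda$, three actions are unique best replies to elements of $\mathcal E_{K'}\subseteq\mathcal E_K$. Let $\m q^0$ be a simplest model. Since worst payoffs are distinct, analyticity lets us move $\lambda$ slightly so that $\lambda>0$ and $\delta_{\m q^0}$ has a unique best reply. This action and two of the original three are strictly contested.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:track}]
Let $N_t(a,y)$ count the observations of $(a,y)$. By the martingale strong law, almost surely $N_t(a,y)/t-\alpha_t(a)p^\star_a(y)\to0$ for all $(a,y)$. Fix such a path, and let $e_t:=\sum_{a,y}\alpha_t(a)p^\star_a(y)\log p^\star_a(y)$. Then
\begin{equation}\label{eq:lik}
t^{-1}\log L_t(\m q)=e_t-D(\m q;\alpha_t)+o(1)\qquad\text{for all }\m q\in Q,
\end{equation}
and $\psi_t/t=\psi(\alpha_t)+o(1)$. The unrestricted likelihood is maximized at the empirical outcome distributions. Since $x\log x$ is uniformly continuous on $[0,1]$, its normalized logarithm is $e_t+o(1)$. Hence $\lambda_t-\tau(\alpha_t)\to0$.

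The distribution $\eta_t$ maximizes $\E_\eta[\log L_t]-R(\eta\Vert\pi_0)$ over $\mathcal E_K$, and the second term is bounded. By \eqref{eq:lik}, $\eta_t$ minimizes $\E_\eta[D(\cdot;\alpha_t)]$ up to $o(1)$. Part (ii) follows by compactness and continuity.

For the shadow price, use the notation of Appendix \ref{app:filter} and let
\[
r(z):=\max_{\m q\in Q^+}\min_{\m r\in Q^-}\frac{z(\m q)-z(\m r)}{k(\m q)-k(\m r)} .
\]
This is the unique $x$ at which $z-x(k-K)$ has the same maximum on $Q^+$ as on $Q^-$. Hence $|\Psi_z(r(z))|\le C$ for a constant $C$ that depends only on $(k,K)$, and so $|m(z)-r(z)|\le C/\gamma$. The function $r$ is Lipschitz, positively homogeneous, and unaffected by adding a constant to $z$. With $z=\log\pi_t$, equation \eqref{eq:lik} gives
\[
\mu_t/t=r\big(-D(\cdot;\alpha_t)\big)_++o(1)=\rho(\alpha_t)+o(1).
\]

Finally, the minimum of $D(\m q;\alpha)+x(k(\m q)-K)$ over $Q^-$ decreases in $x$, and its minimum over $Q^+$ increases in $x$. They cross at $r(-D(\cdot;\alpha))$, so the smaller of the two is maximized over $x\ge0$ at $\rho(\alpha)$. Models with $k(\m q)=K$ contribute terms that do not depend on $x$. Hence $\rho(\alpha)\in\mathcal R_K(\alpha)$.
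\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
Write $f_t:=f(\alpha_t)$. Since $f_{t+1}-f_t\to0$, the accumulation points of $f_t$ form a compact interval $I$. The sets $Z_a:=\{\lambda:a\in\mathcal P(\lambda)\}$ are compact subsets of $I$, and $Z_a$ is nonempty exactly when $a$ occurs infinitely often.

Suppose that at least three actions recur, and order them by $\min Z_a$. Let $a$ and $b$ be the first two, and let $r$ be the minimum for the third. Then $r>\min I$, since otherwise $|\mathcal P(r)|\ge3$. Also, $r$ does not belong to both $Z_a$ and $Z_b$. Relabeling if necessary, suppose $r\notin Z_a$.

Since $Z_a$ is closed, there are $h\in(\min I,r)$ and $\varepsilon>0$ such that $h+\varepsilon<r$ and $[h-\varepsilon,h+\varepsilon]\cap Z_a=\varnothing$. At all sufficiently late dates,
\begin{equation}\label{eq:rule}
f_t\le h+\varepsilon\ \Longrightarrow\ a_{t+1}\in\{a,b\},
\qquad
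|f_t-h|\le\varepsilon\ \Longrightarrow\ a_{t+1}=b .
\end{equation}

Because $h$ is interior to $I$, there are arbitrarily late dates $s$ and $t\ge s+2$ such that $f_s\ge h$, $f_t\ge h$, and $f_n<h$ for $s<n<t$. When $s$ is large, $f_s$ and $f_{t-1}$ are within $\varepsilon$ of $h$. By \eqref{eq:rule}, $a_{s+1}=a_t=b$, and every action in between is $a$ or $b$.

Let $N_n:=n\alpha_n$ be the vector of action counts. By concavity, the set
\[
\mathcal K:=\{x\in\R^A_+\setminus\{0\}:f(x/\lVert x\rVert_1)\ge h\}
\]
is convex. It contains $N_s$ and $N_t$, and hence the chord between them. If only $b$ were played at dates $s+1,\dots,t$, then $N_{s+1}$ would lie on the chord, contradicting $f_{s+1}<h$.

So we can write $N_n-N_s=i_n\delta_a+j_n\delta_b$ for $s\le n\le t$, with $i_t,j_t>0$. Let $\varphi_n:=j_ti_n-i_tj_n$. The first and last actions are $b$, so $\varphi_{s+1}=-i_t<0$ and $\varphi_{t-1}=i_t>0$. Choose $n$ with $s<n<t-1$ and $\varphi_n<0\le\varphi_{n+1}$. Only a play of $a$ raises $\varphi$, so $a_{n+1}=a$.

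For some $\xi\in(0,1]$, the point $N_n+\xi\delta_a$ lies on the line through $N_s$ and $N_t$. Since $0\le j_n\le j_t$, it lies on the chord and hence in $\mathcal K$. Its normalization is within $\ell^1$-distance $2/n$ of $\alpha_n$. By uniform continuity of $f$, we get $h-\varepsilon\le f_n<h$ when $s$ is large. Then \eqref{eq:rule} gives $a_{n+1}=b$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berger(2005)]{Berger}
Berger, U. (2005). Fictitious play in $2\times n$ games. \emph{Journal of Economic Theory}, 120:139--154.

\bibitem[Cohen and Fausti(2023)]{CF}
Cohen, S. N. and Fausti, E. (2023). Hyperbolic contractivity and the Hilbert metric on probability measures. arXiv:2309.02413.

\bibitem[Esponda and Pouzo(2016)]{EP}
Esponda, I. and Pouzo, D. (2016). Berk--Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica}, 84:1093--1130.

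\bibitem[Esponda et al.(2021)]{EPY}
Esponda, I., Pouzo, D., and Yamamoto, Y. (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory}, 195:105260.

\bibitem[Fudenberg and Mudekereza(2026)]{FM}
Fudenberg, D. and Mudekereza, F. (2026). Cognitive constraints and misspecification concern. arXiv preprint, November 2026.

\bibitem[Gaunersdorfer and Hofbauer(1995)]{GH}
Gaunersdorfer, A. and Hofbauer, J. (1995). Fictitious play, Shapley polygons, and the replicator equation. \emph{Games and Economic Behavior}, 11:279--303.

\bibitem[Hansen and Sargent(2001)]{HS}
Hansen, L. P. and Sargent, T. J. (2001). Robust control and model uncertainty. \emph{American Economic Review}, 91(2):60--66.

\bibitem[Lanzani(2025)]{Lanzani}
Lanzani, G. (2025). Dynamic concern for misspecification. \emph{Econometrica}, 93:1333--1370.

\bibitem[Li and Oikonomou(2024)]{LO}
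Li, Y. and Oikonomou, A. (2024). Dynamics and contracts for an agent with misspecified beliefs. arXiv:2405.20423.

\bibitem[Monderer et al.(1997)]{MSS}
Monderer, D., Samet, D., and Sela, A. (1997). Belief affirming in learning processes. \emph{Journal of Economic Theory}, 73:438--452.

\bibitem[Nyarko(1991)]{Nyarko}
Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory}, 55:416--427.

\bibitem[Shapley(1964)]{Shapley}
Shapley, L. S. (1964). Some topics in two-person games. In \emph{Advances in Game Theory}, pages 1--28. Princeton University Press.

\end{thebibliography}

\end{document}
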